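\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Taux}{\widetilde{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\ntd}{n_{\TD}}
\newcommand{\op}[1]{\mathsf{#1}}

\begin{document}
\title{A Short Analysis of Top Tree Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bille, G{\o}rtz, Landau, and Weimann showed that their greedy top DAG of a tree with $n$ nodes and $\sigma$ labels has size $O(n/\log_\sigma^{0.19} n)$ and exceeds the minimal DAG by at most a logarithmic factor. We derive both results, for the unchanged construction, by counting the distinct clusters that exist at the same moment. After two short lemmas, the worst-case bound takes one paragraph and comes out in its tight form $O(n\log\log_\sigma n/\log_\sigma n)$. The same lemmas give the bound $O(d\log(2+n/d))$, where $d$ is the size of the minimal DAG. We also give a short proof that the top DAG supports navigation in logarithmic time.
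\end{abstract}

\section{Introduction}
Let $T$ be a rooted, ordered tree with $n\ge2$ nodes, each labeled from an alphabet of size $\sigma\ge2$. The \emph{minimal DAG} of $T$ stores every distinct rooted subtree once. \emph{Top tree compression}, due to Bille, G{\o}rtz, Landau, and Weimann~\cite{BGLW}, also captures repeats in the interior of $T$. It greedily merges neighboring edges until one is left, records the merges in a binary tree called the \emph{top tree}, and stores the minimal DAG of that tree, called the \emph{top DAG}.

In this paper we reprove the three theorems of~\cite{BGLW}. The main one, the worst-case bound, is complete at the end of Section~\ref{sec:worst}. None of the three proofs relies on an outside result.

\subsection{Previous Work}
Earlier work either analyzes the greedy construction or replaces it.

\paragraph{The original analysis.}
Bille et al.~\cite{BGLW} use an injective charging scheme to show that each iteration shrinks the tree by a factor $8/7$. They play this against the doubling of cluster sizes, and the exponent $0.19$ is $\log_2(8/7)$ rounded down. Their comparison with the minimal DAG is a separate argument. It covers each subtree by $O(\log n)$ clusters, shows that equal subtrees get equal covers, and then counts clusters of three colors.

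\paragraph{Tight bounds.}
H\"ubschle-Schneider and Raman~\cite{HR} improved the worst-case bound to $O(n\log\log_\sigma n/\log_\sigma n)$. Besides the $8/7$ lemma, they use a height bound for every subtree of the top tree and a decomposition of the top tree into paths by size class. Dudek and Gawrychowski~\cite{DG} proved a matching lower bound. Bille, Fernstr{\o}m, and G{\o}rtz~\cite{BFG} showed that the logarithmic loss against the minimal DAG can occur.

\paragraph{Other constructions.}
Lohrey, Reh, and Sieber~\cite{LRS} reach size $O(n/\log_\sigma n)$ by adding a preprocessing phase, and Dudek and Gawrychowski~\cite{DG} reach it by delaying merges. Both build on the analysis in~\cite{BGLW}. Ganardi, Je\.z, and Lohrey~\cite{GJL} use a general balancing theorem to obtain top DAGs of logarithmic height that lose only a constant factor against the minimal DAG. These results do not bound the greedy top DAG.

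\subsection{Our Results}
Write $n_G$ for the number of nodes plus edges of a graph $G$, so that $n_T=2n-1$. Throughout, $D$ is the minimal DAG of $T$ and $\TD$ is the greedy top DAG of~\cite{BGLW}. Time and space refer to a word RAM with words of $\Theta(\log n)$ bits.

\begin{theorem}\label{thm:worst}
Let $\lambda=\log_\sigma n$. Then $\ntd=O\bigl(\frac n\lambda\log(2+\lambda)\bigr)$. In particular, $\ntd=O(n/\log_\sigma^{0.19}n)$.
\end{theorem}

\begin{theorem}\label{thm:dag}
Every tree satisfies $\ntd=O(n_D\log(2+n/n_D))=O(n_D\log n)$. There is an infinite family of trees with $n_D=\Omega(n/\log n)\cdot\ntd$.
\end{theorem}

Both theorems rest on one observation. Suppose that at most $b$ distinct clusters ever exist at the same time. Then each iteration adds $O(b)$ nodes to $\TD$, and after $O(\log(2+n/b))$ iterations fewer than $b$ merges remain. Theorem~\ref{thm:worst} is the case $b=O(n/\lambda)$, and Theorem~\ref{thm:dag} is the case $b=n_D$.

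The shrinking factor now affects only the hidden constant, so a crude count replaces the charging scheme. We also need no bound on the growth of clusters, and none of the subtree heights, size classes, covers, or colors mentioned above.

For completeness we reprove the navigation theorem as well.

\begin{theorem}\label{thm:nav}
In $O(\ntd)$ words we can answer $\op{Access}$, $\op{Depth}$, $\op{Height}$, $\op{Size}$, $\op{Parent}$, $\op{Firstchild}$, $\op{NextSibling}$, $\op{LevelAncestor}$, and $\op{NCA}$ queries on $T$ in $O(\log n)$ time, and $\op{Decompress}$ a rooted subtree $T'$ in $O(\log n+|T'|)$ time.
\end{theorem}

Our contribution is the short route, and its ingredients have precedents. Lemma~\ref{lem:shrink} is the maximality argument familiar from topology trees and top trees~\cite{Fred,AHLT}, in a form close to the marking argument of~\cite{LRS}. Paying per iteration until the instance is small, and then paying for all that is left, follows Je\.z's analysis of recompression~\cite{Jez}. The split into small and large pieces is used in~\cite{BGLW,HR,LRS,DG} and goes back to Lempel and Ziv~\cite{LZ}. The idea that merges can be carried out on $D$ without enlarging it appears in the preprocessing phase of~\cite{LRS}. Section~\ref{sec:nav} combines known techniques, credited there.

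\section{Top Trees and Top DAGs}
We restate the construction of~\cite{BGLW} in terms of an auxiliary ordered tree $\Taux$, which starts as $T$ and is contracted to a single edge. The subtrees rooted at a node $u$ are denoted $T(u)$ and $\Taux(u)$.

\subsection{Clusters}
Two edges of $\Taux$ are \emph{partners}, and may be \emph{merged}, in the following two situations.
\begin{description}
\item[Horizontal.] They lead from one node to two consecutive children, at least one of which is a leaf. The merge deletes that leaf (the right one if both are leaves) and puts a new edge to the other child in place of the two edges.
\item[Vertical.] They are $(u,v)$ and $(v,w)$, where $w$ is the only child of $v$. The merge deletes $v$ and puts a new edge $(u,w)$ in their place.
\end{description}
A merge lowers the number of edges by one and gives no node more children than it had. The edges of $T$ that have been merged into one edge of $\Taux$ form its \emph{cluster}.

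\subsection{Top Trees}
Each edge of $\Taux$ carries a labeled binary tree that records how its cluster was formed. We call this tree its \emph{expression}. An edge of $T$ carries a single leaf, labeled by the labels of its upper and lower endpoints. A merge joins two expressions under a new root, with the expression of the left or upper edge first. The root is labeled by one of five merge types: two vertical types, according to whether $w$ is a leaf, and three horizontal types, according to which of the two children are leaves.

At any time the expressions on $\Taux$ have $n-1$ leaves in total. The expression of the last remaining edge is the \emph{top tree} $\TT$.

\subsection{Constructing the Top Tree}
While $\Taux$ has at least two edges, the construction performs an \emph{iteration} of two steps.

\paragraph{Step 1: Horizontal Merges.}
At every node with children $v_1,\dots,v_k$, $k\ge2$, and for every $i\le k/2$, merge the edges to $v_{2i-1}$ and $v_{2i}$ if they are partners. If $k$ is odd, also merge the edges to $v_{k-1}$ and $v_k$ if they are partners and both are still unmerged.

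\paragraph{Step 2: Vertical Merges.}
A \emph{chain} is a maximal downward path whose inner nodes have one child each.\footnote{The description in~\cite{BGLW} can be read as counting these children either before or after Step 1. Our proofs hold under both readings.} Number the edges of every chain $e_1,e_2,\dots$ from the bottom. Merge each pair $e_{2i-1},e_{2i}$, except when $e_{2i}$ is the top edge of the chain and was created in Step 1.

\begin{lemma}\label{lem:shrink}
An iteration that starts with $m\ge2$ edges performs at least $m/20$ merges.
\end{lemma}
\begin{proof}
Consider the tree at the start of the iteration, and call one of its edges \emph{used} if the iteration merges it. No two partners are both unused. Indeed, Step 1 uses every edge to a leaf among $v_1,\dots,v_{2\lfloor k/2\rfloor}$, and its last rule covers the only other possible horizontal pair. Two unused vertical partners would lie on one chain, but Step 2 leaves at most one unused edge per chain.

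At most $m/2$ nodes have two or more children, so at least $m/2$ edges lead to a node with at most one child. Such an edge has a partner: the edge below it, or failing that an edge beside it, or failing that the edge above it. Hence it is used or is a partner of a used edge. A merge uses at most two edges, and each has at most four partners (left, right, above, below). So each merge accounts for at most ten of these edges.
\end{proof}

An iteration takes $O(m)$ time and raises the maximum height of an expression by at most two. This gives the following.

\begin{corollary}\label{cor:height}
The top tree has height $O(\log n)$ and is built in $O(n)$ time.
\end{corollary}

\subsection{Top DAGs}
The \emph{top DAG} $\TD$ is the minimal DAG of $\TT$. It has one node, with at most two outgoing edges, for each distinct expression that arises in the construction. Minimal DAGs can be computed in linear time~\cite{DST}, so $\TD$ is also built in $O(n)$ time.

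\section{Compression Analysis}
A \emph{snapshot} is the state of $\Taux$ at the start of the construction or after one of its steps.

\begin{lemma}\label{lem:width}
If every snapshot carries at most $b$ distinct expressions, then $\ntd=O(b\log(2+n/b))$.
\end{lemma}
\begin{proof}
Let $r=\lceil\log_{20/19}(2+n/b)\rceil$. Every expression that arises by the end of iteration $r$ appears in one of the first $2r+1$ snapshots, so at most $(2r+1)b$ of them are distinct. If the construction has not ended by then, Lemma~\ref{lem:shrink} leaves at most $(19/20)^rn\le b$ edges. Thus fewer than $b$ merges remain, and each creates one expression.
\end{proof}

\subsection{Worst-case Bounds}\label{sec:worst}
\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Fix a snapshot and let $t=\lambda/16$. Its expressions have $n-1$ leaves in total, so at most $n/t$ of them have more than $t$ leaves. Any other expression has at most $2t-1$ nodes. It is determined by its labels in preorder, since a label tells whether its node has zero or two children. There are $\sigma^2+5\le\sigma^4$ labels, and hence at most $(\sigma^4)^{2t}=\sqrt n$ such label sequences. As $\lambda\le\log_2n\le2\sqrt n$, the snapshot carries at most
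\[
n/t+\sqrt n\le 18n/\lambda
\]
distinct expressions. Lemma~\ref{lem:width} with $b=18n/\lambda$ gives $\ntd=O(\frac n\lambda\log(2+\lambda))$. For $\lambda\ge1$ this is $O(n/\lambda^{0.19})$, and for $\lambda<1$ so is the trivial bound $O(n)$.
\end{proof}

\subsection{Comparison to Subtree Sharing}
For Theorem~\ref{thm:dag} we check that equal subtrees are contracted in the same way.

\begin{lemma}\label{lem:local}
Let $u\ne u'$ be nodes such that $T(u)$ and $T(u')$ are identical. In every snapshot that contains both nodes, $\Taux(u)$ and $\Taux(u')$ are identical, including their expressions.
\end{lemma}
\begin{proof}
A merge of an edge inside $\Taux(u)$ with an edge outside is vertical and deletes $u$. So while $u$ and $u'$ survive, their subtrees change only through merges of their own edges. By induction on the steps, these merges are the same in both subtrees. Step 1 looks only at which children of a node are leaves. Step 2 counts from the bottom of a chain, so the pairs inside a subtree do not depend on anything above it. The exception in Step 2 depends only on whether Step 1 created $e_{2i}$ and on the number of children of the upper endpoint of $e_{2i}$, because neither subtree contains the root of $T$.
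\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
Fix a snapshot, and group its nodes $u$ by the node of $D$ that represents $T(u)$. By Lemma~\ref{lem:local}, all nodes of a group have the same list of expressions on the edges to their children. Merges never add children, so the length of this list is at most the out-degree of the node of $D$. Summing over the groups, the snapshot carries at most $n_D$ distinct expressions. Lemma~\ref{lem:width} with $b=n_D$ gives the upper bound.

Now let $T$ be a path of $2^h$ edges with all labels equal, so that $n_D=2n-1$. Each iteration halves the path, and by induction all edges except the lowest carry the same expression. Lemma~\ref{lem:width} with $b=2$ gives $\ntd=O(\log n)$.
\end{proof}

\section{Supporting Navigational Queries}\label{sec:nav}
To prove Theorem~\ref{thm:nav}, we read $\TD$ as a grammar for the parenthesis string of $T$ and use its parse tree as a range min-max tree in the sense of Navarro and Sadakane~\cite{NS}. The translation from tree grammars to string grammars is standard~\cite{BLM}. Navigation on grammar-compressed parentheses is due to Bille et al.~\cite{BLRSSW}. As in~\cite{GJL}, logarithmic height lets plain descents replace their data structures.

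\subsection{The Data Structure}
Traverse $T$ depth first, writing $\langle_a$ on entering a node labeled $a$ and $\rangle$ on leaving it. Call the result $P[1..2n]$. The \emph{excess} of a string is its number of opening parentheses minus its number of closing ones. Let $E(i)$ be the excess of $P[1..i]$, with $E(0)=0$.

We give each node $C$ of $\TD$ two strings $L_C$ and $R_C$. If $C$ is an edge of $T$ whose lower endpoint is labeled $a$, they are $\langle_a$ and $\rangle$. If $C$ has children $A$ and $B$, they depend on the merge type:
\[
\begin{array}{l|l|l}
 & L_C & R_C\\ \hline
\text{vertical} & L_AL_B & R_BR_A\\
\text{horizontal, right child deleted} & L_A & R_AL_BR_B\\
\text{horizontal, left child deleted} & L_AR_AL_B & R_B
\end{array}
\]
Traverse $\Taux$, writing $L_C$ on the way down an edge that carries $C$ and $R_C$ on the way up. Initially this spells $P$ without its outermost pair, and by the table no merge changes the result. Hence $P=\langle_a\,L_\TT R_\TT\,\rangle$, where $a$ is the label of the root.

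These equations form a grammar of size $O(\ntd)$ for $P$. Where the table says $L_C=L_A$ or $R_C=R_B$, we use one symbol for both sides. Every inner node of the parse tree then has two to four children, and its height is $O(\log n)$ by Corollary~\ref{cor:height}. For each symbol we store its rule, the length and excess of its string, and the minimum and maximum excess of a nonempty prefix. This takes $O(\ntd)$ words.

\paragraph{Operations on positions.}
While descending the parse tree, we add up the lengths and excesses of the symbols passed on the left. The prefix $P[1..i]$ has $(i+E(i))/2$ opening parentheses. So one descent, in $O(\log n)$ time, finds $P[i]$ and $E(i)$, or converts between the preorder number of a node and the position where it opens.

\paragraph{Operations on intervals.}
The descents to the two ends of an interval split it into $O(\log n)$ complete subtrees of the parse tree, each with a known starting position and excess. The stored values then give the minimum and maximum of $E$ on the interval. To find the first position in the interval with $E\le d$, take the first piece on which the minimum of $E$ is at most $d$, and repeatedly descend to the first child with this property. The last such position is found symmetrically. All of this takes $O(\log n)$ time. Expanding the pieces lists the interval in additional time linear in its length.

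\subsection{Implementation of the Procedures}
Nodes are given by their preorder numbers. Let $x$ open at position $o$. Its depth is $\delta=E(o)-1$, and it closes at the first position $c>o$ with $E(c)\le\delta$.
\begin{description}
\item[Access, Depth, Size, and Height.] Return the label of $P[o]$, the value $\delta$, the value $(c-o+1)/2$, and the value $\max_{o\le j\le c}E(j)-E(o)$, respectively.
\item[Firstchild and NextSibling.] Return the node that opens at $o+1$ or at $c+1$, respectively. If no node opens there, the requested node does not exist.
\item[LevelAncestor and Parent.] The ancestor at distance $i\le\delta$ opens just after the last position $j\in[0,o-1]$ with $E(j)\le\delta-i$. This is because $E$ equals $\delta-i$ just before that ancestor opens and stays larger until it closes. The parent is the case $i=1$.
\item[NCA.] Let the second node open at $o'\ge o$. Between $o$ and $o'$ the traversal visits the nearest common ancestor and never goes above it. Its depth is therefore $\min_{o\le j\le o'}E(j)-1$, and a level ancestor query finds it.
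\item[Decompress.] List $P[o..c]$, which is the parenthesis string of $T(x)$, and build the tree from it.
\end{description}
Each query uses a constant number of the operations above. This proves Theorem~\ref{thm:nav}.

\section{Conclusion and Open Problems}
Both size bounds for the greedy top DAG follow from counting the distinct expressions in a single snapshot. We leave two questions.
\begin{itemize}
\item The examples in~\cite{DG,BFG} show that Theorems~\ref{thm:worst} and~\ref{thm:dag} are tight on particular families. For which values of $n$, $\sigma$, and $n_D$ is the smaller of the two bounds attained?
\item Can a merge rule as plain as the greedy one achieve size $O(n_D)$ and height $O(\log n)$, without the balancing theorem of~\cite{GJL}?
\end{itemize}

\end{document}
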